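\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Higgs}{Higgs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Hitchin-Witten Connection and\\ Quantum Teichm\"uller Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

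\begin{abstract}
We construct the K\"ahler counterpart of the Hitchin-Witten connection for $\SL(n,\C)$ in higher genus. It is a projectively flat connection on the algebraic sections of the determinant line bundle over the moduli space of Higgs bundles. For $\SL(2,\C)$ at level $t=1+is$, we prove that it is exactly the product of the level one $\SU(2)$ theory and the holomorphic quantization of Teichm\"uller space with central charge $1+24/(1+s^2)$. We then compare it with the Hitchin-Witten connection for $\SL(2,\C)$, to all orders in $1/s$. We construct covariantly constant Wilson loop operators, a mapping class group invariant state, and a Bargmann transform with dense image. To all orders, the Hitchin-Witten connection is thus skein theory at level zero and quantum Teichm\"uller theory at level one.
\end{abstract}

\section{Introduction}

For a compact gauge group, the quantum representations of mapping class groups can be built from geometry, from conformal field theory or from combinatorics, and the three answers agree. The geometric construction uses the connection of Hitchin \cite{Hi} and of Axelrod, Della Pietra and Witten \cite{ADW}. Laszlo \cite{La} matched it with the connection of Tsuchiya, Ueno and Yamada \cite{TUY}, and Andersen and Ueno \cite{AU} matched the latter with the Reshetikhin-Turaev theory.

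For the gauge group $\SL(n,\C)$, Witten \cite{Wi} used a real polarization and found a connection on the smooth sections of a line bundle over the $\SU(n)$ moduli space. Andersen and Gammelgaard \cite{AG} proved that this Hitchin-Witten connection is projectively flat. They expected it to reproduce the combinatorial theory, which for $n=2$ and level one was built by Andersen and Kashaev from quantum Teichm\"uller theory \cite{AK1,AK2}. The connection is well understood in genus one \cite{AMz,AMR}. In higher genus, the link with Teichm\"uller theory has rested on physical arguments \cite{Di,CJ}.

Three more specific questions have been raised. Andersen, Malus\`a and Rembado \cite{AMR} ask for a complexified Hitchin connection, that is, a connection for the K\"ahler polarizations of the complex moduli space, and they construct one in genus one. Andersen and Malus\`a \cite{AM} ask for invariant, covariantly constant deformations of curve operators, as series in the inverse of the imaginary part of the level. In higher genus they find the first order term. Gaiotto and Teschner \cite{GT} conjecture that the level zero theory is generated by the skein algebra from a single invariant state. We address all three questions.

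Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, with Teichm\"uller space $\T$ and mapping class group $\Gamma$. Let $n\geq 2$, and exclude the case $n=g=2$. We write $M$ for the moduli space of irreducible flat $\SU(n)$ connections and $\LL$ for its Chern-Simons line bundle. A point $\sigma\in\T$ turns $M$ into the moduli space $M_\sigma$ of stable bundles with trivial determinant. Put
\[
 t=k+is,\qquad \tilde t=k-is,
\]
where $k\geq0$ is an integer and $t\tilde t\neq0$. In \cite{AG} the number $s$ is real, but we allow it to be complex. The Hitchin-Witten connection on $\T\times C^\infty(M,\LL^k)$ is
\begin{equation}\label{eq:HW}
 \tilde\nabla_V=\nabla^T_V+\frac1{2t}H(V)-\frac1{2\tilde t}\bar H(V)+V[F],
 \qquad H(V)=\Delta_{G(V)}+2\nabla_{G(V)\cdot dF}-4nV'[F].
\end{equation}
Here $\nabla^T$ is the trivial connection, $F$ is the Ricci potential, $G(V)$ is the holomorphic bivector field describing the variation of the complex structure, and $\Delta_{G(V)}$ is the second-order operator with this symbol defined in \cite{AG}. Finally, $\lambda$ denotes the Hodge line bundle on $\T$, and $\D$ the sheaf of holomorphic differential operators on $\T$.

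\begin{theorem}\label{thm:A}
For $k\geq1$ there is a $\Gamma$-equivariant holomorphic bundle $\V_t$ over $\T$, filtered by subbundles of finite rank, whose associated graded bundle has as fibers the algebraic sections of $\LL^k$ over the moduli spaces of Higgs bundles. The bundle
\[
 \V_t\otimes\lambda^{\nu/2},\qquad \nu=-\frac{4kn(n^2-1)}{t\tilde t},
\]
carries a canonical flat, $\Gamma$-invariant holomorphic connection.
\end{theorem}

An equivariant splitting of the filtration transfers this to a projectively flat connection on the Verlinde bundle for Higgs bundles \cite{AGP,HL}. This answers the question of \cite{AMR} for algebraic sections. We define the state space $Z_t$ to be the space of flat holomorphic sections of the dual bundle. It is a projective representation of $\Gamma$.

\begin{theorem}\label{thm:B}
Let $n=2$ and $k\geq1$. Then $\V_t\otimes\lambda^{\nu/2}$ is a free $\D$-module of rank $2^gk^{3g-3}$. For $k=1$ there are canonical, projectively $\Gamma$-equivariant isomorphisms
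\[
 \V_t\otimes\lambda^{\nu/2}\cong(\D\otimes\lambda^{-c/2})\otimes\mathbb V_1,
 \qquad
 Z_t\cong H^0(\T,\lambda^{c/2})\otimes\mathbb V_1^*,
\]
where $\mathbb V_1$ is the $2^g$-dimensional representation of the $\SU(2)$ theory at level one, and
\[
 c=1+6(b+b^{-1})^2=1+\frac{24}{1+s^2},\qquad b^2=\tilde t/t.
\]
\end{theorem}

The space $H^0(\T,\lambda^{c/2})$ is the space of Virasoro conformal blocks of central charge $c$ \cite{BS}. It is quantum Teichm\"uller theory in the holomorphic form introduced by Verlinde \cite{Ve}, and $b$ is the parameter of \cite{AK1,AK2}. For real $b\neq\pm1$, Baverez, Guillarmou, Kupiainen, Rhodes and Xie \cite{BGKRX} construct a Hilbert space of such blocks with a projective unitary action of $\Gamma$.

To compare with \eqref{eq:HW}, we fix $k$ and treat $s^{-1}$ as a formal variable, as in \cite{AM}. Put $\HH_k=C^\infty(M,\LL^k)[[s^{-1}]]$. A subspace is called dense if it approximates any finite number of coefficients of any series in the $C^\infty$ topology. Let $\Sk_A$ be the Kauffman bracket skein algebra of $\Sigma$ with parameter $A$.

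\begin{theorem}\label{thm:C}
Let $n=2$.
\begin{enumerate}
\item[(a)] For $k\geq0$, the skein algebras with parameters $-e^{i\pi/t}$ and $-e^{i\pi/\tilde t}$ act on $\T\times\HH_k$ by formal differential operators. The two actions commute, are $\Gamma$-equivariant and commute with $\tilde\nabla$. To leading order, a link acts up to sign by the product of the traces of its holonomies.
\item[(b)] For $k=0$ there is a canonical line in $\T\times\HH_0$ which is parallel and $\Gamma$-invariant. If $\Omega$ generates it, then $a\mapsto a\Omega$ embeds the first skein algebra as a dense subspace of each fiber.
\item[(c)] For $k\geq1$ there is a map $\V_t((s^{-1}))\to\T\times\HH_k[s]$, canonical up to a scalar function on $\T$, which is injective and projectively $\Gamma$-equivariant, and which intertwines the two connections up to a scalar one-form. Its image meets each fiber $\HH_k$ in a dense subspace.
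\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:D}
To all orders in $s^{-1}$, the Hitchin-Witten connection for $\SL(2,\C)$ at level $1+is$ has a dense, parallel, $\Gamma$-invariant subbundle which is projectively isomorphic to $(\D\otimes\lambda^{-c/2})\otimes\mathbb V_1$.
\end{corollary}

Theorems \ref{thm:A} and \ref{thm:B} hold for every value of $s$. Theorem \ref{thm:C} and its corollary are statements about formal series, and in this respect we fall short of the full expectation of \cite{AG}. We do not prove a unitary equivalence of Hilbert spaces at finite $s$.Several ideas come from elsewhere. We define $\V_t$ by differential operators between two powers of $\LL$, in the spirit of quantization by branes \cite{GW}. Theorem \ref{thm:B} is a global form of the coset construction of Goddard, Kent and Olive \cite{GKO}. The Wilson operators are the Verlinde line operators described in \cite{GT}, where $\Omega$ is predicted to be the partition function of the $H_3^+$ model. Our proof of density uses free fermions, whose relation to conformal blocks with $c=1$ appears in \cite{ILT}.

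\subsection*{Outline}

Section \ref{sec:heat} splits \eqref{eq:HW} into a holomorphic and an antiholomorphic heat operator at two complex levels. In section \ref{sec:conn}, we let both heat operators act holomorphically, on the two sides of a differential operator, and obtain Theorem \ref{thm:A}. Section \ref{sec:vir} proves Theorem \ref{thm:B} by means of the Hitchin fibration. Wilson operators and the invariant state are constructed in section \ref{sec:wilson}. The last section uses this state to define the Bargmann transform.

\section{Heat Operators at Complex Level}\label{sec:heat}

The family of complex structures on $M$ is holomorphic, so $\T\times M$ is a complex manifold \cite{AG}. The pullback of $\LL$ is a Hermitian holomorphic line bundle on it. For $\ell\in\C$, the power $\LL^\ell$ exists only locally, but the differential operators on it form a global sheaf. The same is true of operators from $\LL^{\ell'}$ to $\LL^\ell$ when $\ell-\ell'$ is an integer. In a holomorphic frame $e$ of $\LL$, the Chern connection of $\LL^\ell$ is $d+\ell\,\partial\log|e|^2$.

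\begin{proposition}\label{prop:heat}
Let $\ell\neq-n$ and $c_\ell=\ell(n^2-1)/(\ell+n)$. There is a flat, $\Gamma$-invariant connection $\nabla^\ell$ along $\T$, acting on local sections of $\LL^\ell\otimes\lambda^{c_\ell/2}$, such that $\nabla^\ell_V$ is a holomorphic differential operator for every holomorphic vector field $V$. Up to a function on $\T$,
\begin{equation}\label{eq:heat}
 \nabla^\ell_V=\nabla^T_V+\frac1{4(\ell+n)}H(V)+V[F],
\end{equation}
where all derivatives are taken with the Chern connection of $\LL^\ell$.
\end{proposition}

\begin{proof}
The connection is given by the Segal-Sugawara construction, which is available at every non-critical complex level \cite{BZF}. Suppose that $\ell$ is a positive integer. The right-hand side of \eqref{eq:heat} is then the Hitchin connection, and the local computation of \cite{An} shows that it preserves fiberwise holomorphic germs. Both sides involve only holomorphic derivatives, and they have the same second-order symbol \cite{La}. Their difference is therefore a holomorphic operator of order at most one on each $M_\sigma$. It is a constant, because $M_\sigma$ has no non-zero holomorphic vector fields and no non-constant holomorphic functions \cite{Hi}. After multiplication by $\ell+n$, both sides have coefficients which are polynomial in $\ell$. Hence the comparison holds for all $\ell$.
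\end{proof}

From now on we put
\begin{equation}\label{eq:levels}
 \ell=\frac t2-n,\qquad \ell'=-\frac{\tilde t}2-n,
\end{equation}
so that $\ell-\ell'=k$. The metric identifies $\LL^\ell\otimes\bar\LL^{\ell'}$ with $\LL^k$, by $e^\ell\bar e^{\ell'}\mapsto|e|^{2\ell'}e^k$, and this identification respects the Chern connections.

Holomorphic differential operators on $\LL^\ell$ act on smooth sections of $\LL^\ell\otimes\bar\LL^{\ell'}$. So do antiholomorphic operators on $\bar\LL^{\ell'}$, and operators of the two kinds commute. We therefore get a flat connection $\nabla^{\ell,\ell'}$ on smooth sections, with $(1,0)$-part $\nabla^\ell$ and with $(0,1)$-part the conjugate heat operator at level $\ell'$. We suppress the powers of $\lambda$ and $\bar\lambda$ from the notation. Adding \eqref{eq:heat} to its conjugate gives the following.

\begin{lemma}\label{lem:split}
The connections $\nabla^{\ell,\ell'}$ and $\tilde\nabla$ differ by a scalar one-form on $\T$.
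\end{lemma}

\section{The Complexified Hitchin Connection}\label{sec:conn}

In this section $k\geq1$. An algebraic section of $\LL^k$ over $T^*M_\sigma$ is a candidate for the symbol of an operator from $\LL^{\ell'}$ to $\LL^\ell$. We first show that every such symbol is realized, and then define the connection.

\subsection*{Sections over the Moduli Space of Higgs Bundles}

Let $S$ be a smooth affine variety carrying a family of smooth curves of genus $g$. Locally, $\T$ is an analytic open subset of such a variety. Let $\Bun\to S$ be the stack of $\SL(n)$-bundles, and let $\Higgs$ be its relative cotangent stack. The Hitchin map
\[
 h\colon\Higgs\to\B
\]
takes values in the vector bundle over $S$ with fibers $\B_\sigma=\bigoplus_{j=2}^nH^0(\Sigma_\sigma,K^j)$. We use the following known facts.
\begin{enumerate}
\item[(1)] The stack $\Higgs$ is a local complete intersection and $h$ is flat. Every sheaf of twisted differential operators along the fibers of $\Bun\to S$ has associated graded $\Sym T$, the sheaf of functions on $\Higgs$ \cite[\S\S1.1, 1.2, 2.2]{BD}.
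\item[(2)] The complement of $T^*M$ in $\Higgs$ has codimension at least two. On the locus of stable Higgs bundles, this is \cite[Theorem II.6]{Fa}; see also \cite{Hi}. The remaining points have reducible characteristic polynomial, a condition of codimension at least three in $\B$.
\item[(3)] The semistable locus $\Higgs^{ss}$ has a good moduli space which is projective over $\B$ \cite{Si}.
\item[(4)] For a single curve, $H^i(\Higgs^{ss}_\sigma,\LL^k)=0$ for $i>0$. This is the vanishing theorem of Halpern-Leistner and Teleman \cite{HL}.
\item[(5)] The general fiber of $h$ is an abelian variety of dimension $(n^2-1)(g-1)$, on which $\LL$ is ample with $n^g$ independent sections. Moreover $\dim H^0(M_\sigma,\LL)=n^g$ \cite{BNR}.
\end{enumerate}
Put
\[
 R=\bigoplus_{j\geq0}R_j,\qquad R_j=H^0(M,\LL^k\otimes\Sym^jT),
\]
where $M$ now stands for the family over $S$. On each $M_\sigma$, holomorphic sections of these bundles are algebraic, because the boundary in the projective moduli space has codimension at least two.

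\begin{proposition}\label{prop:R}
The module $R$ is locally free over $\OO(\B)$ of rank $n^gk^{(n^2-1)(g-1)}$, and its formation commutes with base change. Moreover,
\[
 H^0(\Bun,\LL^k\otimes\Sym^jT)=R_j,\qquad H^1(\Bun,\LL^k\otimes\Sym^jT)=0.
\]
\end{proposition}

\begin{proof}
Consider the derived direct image of $\LL^k$ from $\Higgs^{ss}$ to $\B$. By (1) and (3), it is locally a finite complex of free modules in non-negative degrees, and it commutes with base change. By (4), its restriction to each $\B_\sigma$ has no higher cohomology. The top cohomology sheaf of a complex commutes with restriction, so Nakayama's lemma shows that the complex itself has no higher cohomology. It is thus a vector bundle, and (5) gives its rank.

The stack $\Higgs$ is Cohen-Macaulay. By (2), the sections of $\LL^k$ over $\Higgs$, over $\Higgs^{ss}$ and over $T^*M$ are therefore the same. For the same reason, $H^1(\Higgs,\LL^k)$ injects into $H^1(\Higgs^{ss},\LL^k)=0$. Now take the part of weight $j$ for the scaling of the Higgs field.
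\end{proof}

\begin{proposition}\label{prop:lift}
Let $\mathcal F$ be a sheaf on $\Bun$ with an increasing filtration whose graded pieces are $\LL^k\otimes\Sym^jT$, for $j\geq0$. Then the sequences
\[
 0\to H^0(M,\mathcal F_{\leq j-1})\to H^0(M,\mathcal F_{\leq j})\to R_j\to0
\]
are exact. Their terms are vector bundles over $S$, compatible with base change.
\end{proposition}

\begin{proof}
Proposition \ref{prop:R} and induction on $j$ give $H^1(\Bun,\mathcal F_{\leq j-1})=0$. Every element of $R_j$ therefore lifts over $\Bun$, and in particular over $M$. The last assertion follows by induction from the same assertion for $R_j$.
\end{proof}

\subsection*{The Connection}

Define the fiber of $\V_t$ at $\sigma$ to be the space of global holomorphic differential operators
\[
 D\colon\LL^{\ell'}\to\LL^\ell
\]
on $M_\sigma$, filtered by order. By (1) and Proposition \ref{prop:lift}, the operators of order at most $j$ form a holomorphic vector bundle $\V_{t,\leq j}$. The graded pieces are the bundles $R_j$.

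\begin{proof}[Proof of Theorem \ref{thm:A}]
From \eqref{eq:levels} we get $c_\ell-c_{\ell'}=\nu$. A section $D$ of $\V_t\otimes\lambda^{\nu/2}$ therefore maps the sheaf on which $\nabla^{\ell'}$ acts to the one on which $\nabla^\ell$ acts. Define
\begin{equation}\label{eq:conn}
 \nabla_VD=\nabla^\ell_V\circ D-D\circ\nabla^{\ell'}_V.
\end{equation}
This is a global holomorphic operator. Its commutator with a function $f$ on $\T$ is $V[f]D-DV[f]=0$, so it differentiates only along $M$. Hence it is again a section of $\V_t\otimes\lambda^{\nu/2}$. The Leibniz rule, flatness and invariance follow from the same properties of $\nabla^\ell$ and $\nabla^{\ell'}$.
\end{proof}

Since $\Gamma$ acts properly on $\T$, the bundles $\V_{t,\leq j}$ have invariant Hermitian metrics. These give the equivariant splittings mentioned in the introduction.

As a check, the coefficient of the $(1,1)$-curvature of the Hitchin connection at level $\ell$ is computed in \cite{AG} to be $-i\ell/(2\ell+2n)$. The difference of its values at $\ell$ and $\ell'$ is $2ikn/(t\tilde t)$. This is exactly the coefficient found there for the Hitchin-Witten connection.

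\section{Virasoro Conformal Blocks}\label{sec:vir}

The connection \eqref{eq:conn} does not preserve the filtration, and this is what determines its structure. If $D$ has order $j$ and symbol $p$, then $\nabla_VD$ has order $j+2$ and symbol
\begin{equation}\label{eq:symbol}
 \Big(\frac1{2t}+\frac1{2\tilde t}\Big)G(V)\,p=\frac{k}{t\tilde t}\,G(V)\,p.
\end{equation}
The constant is non-zero. As a function of the Higgs field $\Phi$, the symbol $G(V)$ is a non-zero multiple of the pairing of $V$ with $\tr\Phi^2$ \cite{Hi}. On the associated graded bundle, the connection is thus multiplication by the quadratic Hitchin Hamiltonians.

\begin{proposition}\label{prop:one}
For every $n$ and $k\geq1$, the graded $\OO(\B_\sigma)$-module $R_\sigma$ is free. For $k=1$, multiplication gives an isomorphism
\[
 H^0(M_\sigma,\LL)\otimes\OO(\B_\sigma)\cong R_\sigma.
\]
\end{proposition}

\begin{proof}
A finitely generated graded projective module over a positively graded polynomial ring is free. For $k=1$, Proposition \ref{prop:R} shows that a homogeneous basis has $n^g$ elements, all of non-negative degree. The part of degree zero is $H^0(M_\sigma,\LL)$, which already has dimension $n^g$. So the whole basis lies in degree zero.
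\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $n=2$ we have $\B_\sigma=T^*_\sigma\T$, and hence $\OO(\B_\sigma)=\Sym T_\sigma\T$. Let $N_j$ be the cokernel of the multiplication map $T\T\otimes R_{j-2}\to R_j$. By freeness, its fiber dimension is determined by the ranks of the bundles $R_i$. It is therefore a vector bundle. The sum $N=\bigoplus_jN_j$ has rank $2^gk^{3g-3}$.

Since $\T$ is Stein, the surjections $\V_{t,\leq j}\to N_j$ have holomorphic splittings. The connection extends these to a map of $\D$-modules
\begin{equation}\label{eq:ind}
 \D\otimes_\OO(N\otimes\lambda^{\nu/2})\to\V_t\otimes\lambda^{\nu/2}.
\end{equation}
Filter the source by giving degree $2i+j$ to an operator of order $i$ applied to $N_j$. By \eqref{eq:symbol}, the associated graded map is, up to non-zero constants, the multiplication $\Sym T\T\otimes N\to R$. This is an isomorphism by Proposition \ref{prop:one}, and so \eqref{eq:ind} is an isomorphism. Holomorphic vector bundles on the contractible Stein manifold $\T$ are trivial, which proves the first claim.

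Now let $k=1$. Then $N=R_0=\V_{t,\leq0}$ is the level one Verlinde bundle. No splitting has to be chosen, and \eqref{eq:ind} is canonical and equivariant. We have $c_1=1$, so the Hitchin connection trivializes $N\otimes\lambda^{1/2}$. Its space of flat sections is $\mathbb V_1$. Finally,
\[
 \nu=-\frac{24}{t\tilde t}=1-c,\qquad (b+b^{-1})^2=\frac{(t+\tilde t)^2}{t\tilde t}=\frac4{1+s^2}.
\]
Thus $N\otimes\lambda^{\nu/2}=\mathbb V_1\otimes\lambda^{-c/2}$, which gives the first isomorphism. The second follows on applying $\Hom_\D(\,\cdot\,,\OO)$.
\end{proof}

For general $n$ and $k=1$, the same argument embeds $\mathbb V_1\otimes\D\otimes\lambda^{-c/2}$ as the submodule generated in order zero. Here $c=(n-1)\big(1+n(n+1)(b+b^{-1})^2\big)$ is the central charge of Toda theory, in agreement with \cite{CJ}.

\section{Wilson Loop Operators}\label{sec:wilson}

For the rest of the paper $n=2$, and $k\geq0$ is fixed. Put
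\[
 \hbar=\frac1{\ell+2}=\frac2t,\qquad \hbar'=\frac1{\ell'+2}=-\frac2{\tilde t},\qquad A=e^{i\pi\hbar/2}.
\]
Either $\hbar$ or $\hbar'$ can replace $s^{-1}$ as the formal variable. We obtain operators from links by creating pairs of marked points, moving them around the surface and annihilating them.

\subsection*{The KZB Connection}

Let $\mathcal C\to M_\sigma$ be the affine bundle of connections on $\LL$. It is isomorphic to the space of pairs consisting of a stable bundle $E$ and a holomorphic $\SL(2)$-connection on $E$ \cite{Fa,BZF}. Under this isomorphism, the Chern connection of $\LL$ corresponds to the unitary flat connection on $E$ \cite{ZT,BH}.

For even $m$, let $\T_m\to\T$ be the space of configurations $z$ of $m$ distinct points of $\Sigma_\sigma$, each carrying a non-zero tangent vector. The tensor products $E_z=\bigotimes_iE_{z_i}$ form a vector bundle over $M$. The Segal-Sugawara construction extends $\nabla^\ell$ to the Knizhnik-Zamolodchikov-Bernard (KZB) connection \cite{TUY,Fe,BZF}. This is a flat invariant connection over $\T_m$, acting by holomorphic differential operators on $\LL^\ell\otimes E_z$. We need two of its standard properties.
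\begin{enumerate}
\item[(K1)] For fixed $\sigma$, and in terms of the Chern connection of $\LL^\ell$, it has the form $d_u+\hbar J$. Here $d_u$ is induced by the unitary flat connection on $E$, and $J$ is a one-form with values in first-order operators on $M$. A full turn of one tangent vector has monodromy $A^3$.
\item[(K2)] It has a simple pole along $z_1=z_2$, where solutions behave like $(z_1-z_2)^{\hbar\mathsf C}$. The Casimir $\mathsf C$ equals $1/2$ on the symmetric square of $E$ and $-3/2$ on the exterior square. Take both tangent vectors equal to $i(z_2-z_1)$. The connection induced on the exterior square part of the leading coefficient is then the pullback of the connection for the other $m-2$ points.
\end{enumerate}
We recall where these come from. The motion of a point is generated by $L_{-1}=\hbar\sum_aJ^a_{-1}J^a_0$. The currents $J^a_{-1}$ are first-order operators which are affine in $\ell$, and $\hbar\ell=1-2\hbar$. The resulting constant term defines the isomorphism for $\mathcal C$ above. For (K2), the directions along $z_1=z_2$ are generated by integrals of the Sugawara field over contours which do not separate the two points. In the limit, such integrals see only the diagonal action on $\C^2\otimes\C^2$, and this action is trivial on the exterior square.

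Let $z$ and $z'$ be independent configurations of $m$ and $m'$ points. Put
\[
 \mathcal S_{m,m'}=C^\infty(M,\LL^k\otimes E_z\otimes\bar E_{z'})[[\hbar]].
\]
As in section \ref{sec:heat}, we combine the KZB connection for $z$ at level $\ell$ with the conjugate connection for $z'$ at level $\ell'$. The result is flat, and it has no singularity when a point of $z$ meets a point of $z'$. By (K1), parallel transport for fixed $\sigma$ is defined order by order by iterated integrals.

\subsection*{The Skein Relations}

\begin{proof}[Proof of Theorem \ref{thm:C}(a)]
We first work with the points $z$ and omit $m'$ from the notation. A spin structure on $\Sigma$ defines a local system of signs on the non-zero tangent vectors. Twist by it at every marked point. A full turn of a tangent vector now has monodromy $-A^3$.

The operators $j-\hbar\,\mathrm{ad}\,\mathsf C$ are invertible for $j\geq1$. Hence there is a unique gauge transformation, equal to the identity on $z_1=z_2$, which reduces the component of the connection along $z_1-z_2$ to its polar part. By flatness, the other components then commute with $\mathsf C$ and do not depend on $z_1-z_2$.

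Consider two nearby points carrying the same tangent vector $v$, normal to the segment between them. The vector $v$ orders the two points. By (K2), the inclusion of the exterior square and the projection onto it give maps
\[
 \cup_v\colon\mathcal S_{m-2}\to\mathcal S_m,\qquad\cap_v\colon\mathcal S_m\to\mathcal S_{m-2}.
\]
They are horizontal in all parameters, including $\sigma$, $v$ and the position of the pair. The maps for disjoint pairs commute, by uniqueness of the gauge transformation. We rescale $\cap$ so that
\begin{equation}\label{eq:loop}
 \cap\,\cup=-A^2-A^{-2}.
\end{equation}
Let $\tau$ be the positive exchange of the two points, with the tangent vectors kept parallel. By (K2), it equals $A$ on the symmetric part and $-A^{-3}$ on the exterior part. Therefore
\begin{equation}\label{eq:cross}
 \tau=A+A^{-1}\cup\cap.
\end{equation}

Let $L\subset\Sigma\times[0,1]$ be a framed link. Isotope it so that the height is a Morse function with distinct critical values and the framing is tangent to $\Sigma$. Define $W_L$ on $\mathcal S_0$ as the composite of parallel transports between critical levels and of the maps $\cup$ and $\cap$ at critical points. As for planar tangles \cite{Tu}, two presentations of $L$ are related by the following moves:
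\begin{enumerate}
\item[(i)] deformation through such presentations;
\item[(ii)] exchange of two critical levels;
\item[(iii)] reversal of the framing at a critical point, compensated by opposite half turns on the two legs;
\item[(iv)] birth or death of a pair of critical points.
\end{enumerate}
Horizontality gives invariance under (i), and the commutation of disjoint pairs gives (ii).

For (iii), rotate the pair rigidly through the angle $\pi$. By horizontality, $\cup_{-v}$ is obtained from $\tau\cup_v=-A^{-3}\cup_v$ by a positive half turn of both tangent vectors. The factor $-A^{-3}$ is a negative full turn of one of them. This proves (iii) for $\cup$, and the proof for $\cap$ is the same.

For (iv), consider three adjacent points on a line. Let $\cup_1$ create the left pair and $\cup_2$ the right pair, and put $x=\cap_2\cup_1$ and $y=\cap_1\cup_2$. Moving a created pair around the remaining point gives $\tau_1\tau_2\cup_1=\cup_2$. Expanding this with \eqref{eq:loop} and \eqref{eq:cross}, we find
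\[
 \cup_2(x-1)+A^{-2}\cup_1(yx-1)=0.
\]
Modulo $\hbar$, the maps $\cup_1$ and $\cup_2$ are two embeddings of $\C^2$ in $(\C^2)^{\otimes3}$ with independent images. Hence $x=1$ and $yx=1$, which proves (iv).

So $W_L$ depends only on the framed isotopy class of $L$. Equations \eqref{eq:loop} and \eqref{eq:cross} are the Kauffman relations, and stacking of links corresponds to composition. We obtain a representation of $\Sk_A$. Composing with Barrett's isomorphism $\Sk_{-A}\cong\Sk_A$ \cite{Ba} removes the dependence on the spin structure, since changing that structure multiplies both maps by the same sign on each link. We denote the resulting representation of $\Sk_{-A}$ by $W$. It is canonical, and therefore $\Gamma$-equivariant.

Every factor of $W_L$ is horizontal in $\sigma$, so $W_L$ commutes with $\nabla^{\ell,\ell'}$. By Lemma \ref{lem:split}, it commutes with $\tilde\nabla$. By (K1), its constant term is the product of the traces of the unitary holonomies, up to sign.

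The points $z'$ give a second representation in the same way, with $A$ replaced by $e^{-i\pi\hbar'/2}=e^{i\pi/\tilde t}$. The two representations commute because they act through independent variables of the flat connection on $\mathcal S_{m,m'}$.
\end{proof}

At level one, the squares of the two skein parameters are $-e^{i\pi b^2}$ and $-e^{i\pi b^{-2}}$. These are the two dual parameters of quantum Teichm\"uller theory.

\subsection*{The Invariant State}

Now let $k=0$, so that $\hbar'=\hbar$, and write $\Sk=\Sk_{-A}$. Reflection of $[0,1]$ inverts the skein parameter and reverses products. The second action thus becomes an anti-homomorphism $a\mapsto\bar W_a$ on $\Sk$.

The algebra $\Sk$ is free over $\C[[\hbar]]$, and $\Sk/\hbar$ is the ring of functions on the $\SL(2,\C)$ character variety \cite{BFK,CM}. Let $f_a$ be the restriction to $M$ of the function defined by $a$. The commutator of two elements satisfies \cite{BFK}
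\begin{equation}\label{eq:goldman}
 aa'-a'a=\hbar a'',\qquad f_{a''}=\{f_a,f_{a'}\},
\end{equation}
where the bracket is a fixed non-zero multiple of the Poisson bracket of $M$. Finitely many of the $f_a$ give an injective immersion of $M$. In particular, their differentials span the cotangent spaces, and the functions $f_a$ are dense in $C^\infty(M)$.

\begin{proposition}\label{prop:omega}
For each $\sigma$, the solutions in $\HH_0$ of
\begin{equation}\label{eq:omega}
 W_a\Omega=\bar W_a\Omega\qquad\text{for all }a\in\Sk
\end{equation}
form a free $\C[[\hbar]]$-module of rank one. It has a generator which depends smoothly on $\sigma$ and whose constant term vanishes nowhere.
\end{proposition}

\begin{proof}
Put $Y_a=W_a-\bar W_a$. Both $W_a$ and $\bar W_a$ have constant term $f_a$. By (K1), their coefficients of $\hbar$ are operators of order at most one. Let $\xi_a$ and $\bar\xi_a$ be the symbols of these coefficients. From \eqref{eq:goldman} and $[W_{a'},\bar W_a]=0$, we get
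\[
 \xi_af_{a'}-\xi_{a'}f_a=\{f_a,f_{a'}\},\qquad \xi_{a'}f_a=\bar\xi_af_{a'}.
\]
It follows that $\xi_a-\bar\xi_a=\{f_a,\cdot\,\}$, so that
\begin{equation}\label{eq:Y}
 Y_a=\hbar\big(\{f_a,\cdot\,\}+\rho(a)\big)+O(\hbar^2)
\end{equation}
for some function $\rho(a)$. Since the two actions commute, we also have the exact identities
\begin{equation}\label{eq:Yrel}
 Y_{aa'}=W_aY_{a'}+\bar W_{a'}Y_a,\qquad Y_{aa'-a'a}=[Y_a,Y_{a'}].
\end{equation}

Suppose that $\Omega$ is an invertible series with $Y_a\Omega=O(\hbar^{j+1})$ for all $a$. For $j=0$ we can take $\Omega=1$. Conjugation by $\Omega$ preserves the form of \eqref{eq:Y} and \eqref{eq:Yrel}, so we may assume $\Omega=1$ and write
\[
 Y_a1=\hbar^{j+1}r(a)+O(\hbar^{j+2}).
\]
Then $\rho=r$ if $j=0$, and $\rho=0$ otherwise. The function $r(a)$ depends only on $a$ modulo $\hbar$. The first identity in \eqref{eq:Yrel} gives
\[
 r(aa')=f_ar(a')+f_{a'}r(a).
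\]
The character variety is smooth along $M$, with tangent bundle $TM\otimes\C$. Hence $r(a)=Xf_a$ for a smooth complex vector field $X$ on $M$. In the second identity, the terms $\rho(a)r(a')$ and $\rho(a')r(a)$ cancel, and we are left with
\[
 X\{f_a,f_{a'}\}=\{f_a,Xf_{a'}\}+\{Xf_a,f_{a'}\}.
\]
So $X$ is symplectic. Since $H^1(M,\C)=0$ \cite{AG}, there is a function $\varphi$ with $r(a)=-\{f_a,\varphi\}$. It is unique if we require it to vanish at a fixed point of $M$. By \eqref{eq:Y},
\[
 Y_a\,e^{\hbar^j\varphi}=O(\hbar^{j+2}).
\]
Induction gives an invertible solution of \eqref{eq:omega}, which depends smoothly on $\sigma$.

After conjugation by this solution, we have $\rho=0$. The leading coefficient of any other solution then Poisson commutes with every $f_a$, and so is constant. Subtracting that constant and repeating proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(b)]
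The system \eqref{eq:omega} is preserved by $\tilde\nabla$ and by $\Gamma$. Its line of solutions is therefore parallel and invariant. If $\Omega_0$ is the constant term of $\Omega$, then $W_a\Omega=f_a\Omega_0+O(\hbar)$. The map $a\mapsto W_a\Omega$ is injective because $M$ is Zariski dense in the character variety.

The functions $f_a\Omega_0$ are dense in $C^\infty(M)$. To approximate a series, first approximate its constant term by that of some $W_a\Omega$. Then approximate the next coefficient of the difference using an element of $\hbar\Sk$, and continue in the same way.
\end{proof}

\section{The Bargmann Transform}\label{sec:bargmann}

Let $k\geq1$. An operator $D\in\V_t$ maps smooth sections of $\LL^{\ell'}\otimes\bar\LL^{\ell'}$ to smooth sections of $\LL^\ell\otimes\bar\LL^{\ell'}$. In other words, it maps functions to sections of $\LL^k$. It commutes with antiholomorphic operators, and so \eqref{eq:conn} gives
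\begin{equation}\label{eq:inter}
 \nabla^{\ell,\ell'}(D\psi)=(\nabla D)\psi+D(\nabla^{\ell',\ell'}\psi).
\end{equation}
The connection $\nabla^{\ell',\ell'}$ is the level zero connection with parameter $\hbar'$. Let $\Omega$ be its invariant state. We define the Bargmann transform to be
\begin{equation}\label{eq:barg}
 D\longmapsto D\Omega.
\end{equation}
To show that it is injective with dense image, we study its leading term.

\subsection*{Completeness}

Fix $\sigma$, and let $\V_\infty$ be the space of algebraic sections of $\LL^k$ over $\mathcal C$. Restriction to the unitary connections defines a map
\[
 \mathrm{res}\colon\V_\infty\to C^\infty(M,\LL^k).
\]
Traces of holonomies are not algebraic functions on $\mathcal C$, so the density of the image requires an argument.

\begin{proposition}\label{prop:dense}
For $k\geq1$, the map $\mathrm{res}$ is injective and has dense image.
\end{proposition}

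\begin{proof}
The unitary connections form a totally real submanifold of maximal dimension in the connected manifold $\mathcal C$. This gives injectivity. For density, let $u$ be a compactly supported distribution which annihilates the image. We must show that $u=0$.

Let $\eta$ be a line bundle of degree $g-1$ on $\Sigma_\sigma$. There is a section $\theta_\eta\in H^0(M_\sigma,\LL)$ which is non-zero exactly where $H^0(E\otimes\eta)=0$. On that locus we have the Szeg\H{o} kernel
\[
 \mathsf S(z,w)\in(E\otimes\eta)_z\otimes\big((E\otimes\eta)^*\otimes K\big)_w.
\]
It is the unique meromorphic section whose only pole is a simple pole on the diagonal with residue the identity.

We claim that if $\mathbf S$ is a square matrix of components $\mathsf S(z_i,w_j)_{\alpha_i\beta_j}$, then $\theta_\eta\det\mathbf S$ is regular in $E$. Choose an effective divisor $\Delta$ of large degree, avoiding the points $z_i$ and $w_j$. Then $\theta_\eta$ is the determinant of the restriction map
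\[
 Q\colon H^0(E\otimes\eta(\Delta))\to E\otimes\eta(\Delta)|_\Delta.
\]
Locally in $E$, choose kernels $\mathsf S_0(\cdot,w_j)$ with the required residue and with further poles allowed on $\Delta$. Removing those poles gives $\mathbf S=\mathbf S_0-PQ^{-1}P'$, where $\mathbf S_0$, $P$ and $P'$ are regular in $E$. Thus
\[
 \theta_\eta\det\mathbf S=\det\begin{pmatrix}Q&P'\\P&\mathbf S_0\end{pmatrix},
\]
which proves the claim.

Now pass to the universal cover $\tilde\Sigma$, a disc. Trivialize $\eta$ and $K$ holomorphically there, and trivialize $E$ by its connection. Fix points $w_1,\dots,w_m$ with distinct images in $\Sigma$, and set
\[
 \Psi(z_1,\dots,z_m)=\theta_\eta^k\sum_{\alpha\in\{1,2\}^m}\det\big(\mathsf S(z_i,w_j)_{\alpha_i\alpha_j}\big)_{i,j}.
\]
This does not depend on the flat frame. By the claim, it is a holomorphic section of $\LL^k$ over $\mathcal C$ which depends meromorphically on $z\in\tilde\Sigma^m$.

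The Taylor coefficients at $z_i=w_i$ of the parallel transport from $w_i$ to $z_i$ are polynomial in the connection. Hence all Laurent coefficients of $\Psi$ at $z=w$ belong to $\V_\infty$. The meromorphic function $\langle u,\Psi(z)\rangle$ thus has zero Laurent expansion at $w$, and so it vanishes identically.

Let $\gamma_1,\dots,\gamma_m\in\pi_1(\Sigma)$, and take the iterated residue at $z_i=\gamma_iw_i$. Only the diagonal term of the determinant contributes. Up to a non-zero constant, the result is
\[
 \Big\langle u,\ \theta_\eta^k\prod_{i=1}^m\tr\mathrm{hol}(\gamma_i)\Big\rangle=0.
\]
Polynomials in traces are dense in $C^\infty(M)$, so $u\,\theta_\eta^k=0$. By a theorem of Raynaud \cite{Ra}, the sections $\theta_\eta$ have no common zero in rank two. Therefore $u=0$.
\end{proof}

\subsection*{Comparison of the Two Quantizations}

\begin{proof}[Proof of Theorem \ref{thm:C}(c) and Corollary \ref{cor:D}]
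The Atiyah algebra of $\LL$ acts on $\LL^{\ell'}$, with its identity element acting by $\ell'$. Let $\mathcal A$ be the sheaf of $\C[\hbar']$-algebras generated by functions and by the operators $\hbar'\xi$, for $\xi$ in the Atiyah algebra. Since $\hbar'\ell'=1-2\hbar'$, its reduction modulo $\hbar'$ is the sheaf of algebraic functions on $\mathcal C$.

Apply Proposition \ref{prop:lift} to $\LL^k\otimes\mathcal A$, with $\hbar'$ as an additional coordinate on $S$. After extending scalars to $\C[[\hbar']]$, its sections form a free module $\V^\circ$ with
\[
 \V^\circ/\hbar'\V^\circ=\V_\infty.
\]
Inverting $\hbar'$ gives the formal version $\V_t((s^{-1}))$ of our bundle.

Write $\xi=\nabla_X+f$ in terms of the Chern connection. Then $f$ is the value at that connection of the affine function which $\xi$ defines on $\mathcal C$. The operator $\hbar'\xi$ acts on smooth sections as $\hbar'\nabla_X+(1-2\hbar')f$. It follows that if $D\in\V^\circ$ has reduction $D_0$, then
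\[
 D\Omega=\mathrm{res}(D_0)\,\Omega_0+O(\hbar').
\]
The function $\Omega_0$ vanishes nowhere. By Proposition \ref{prop:dense}, the transform \eqref{eq:barg} is therefore injective, and its constant terms are dense. Density to all orders follows by successive approximation, as in the proof of (b).

The line spanned by $\Omega$ is canonical, $\Gamma$-invariant and parallel. Hence \eqref{eq:barg} is projectively equivariant. By \eqref{eq:inter} and Lemma \ref{lem:split}, it intertwines \eqref{eq:conn} with $\tilde\nabla$ up to a scalar one-form. This proves (c). For $k=1$, combining it with Theorem \ref{thm:B} gives Corollary \ref{cor:D}.
\end{proof}

Explicitly, the dense subbundle of Corollary \ref{cor:D} is spanned by the products $\theta\,\Omega$, where $\theta$ is a level one theta function, and by their iterated Hitchin-Witten derivatives.

\begin{thebibliography}{BGKRX}
\small
\bibitem[An]{An} J. E. Andersen. Hitchin's connection, Toeplitz operators, and symmetry invariant deformation quantization. \emph{Quantum Topol.} 3 (2012).
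\bibitem[AG]{AG} J. E. Andersen and N. L. Gammelgaard. The Hitchin-Witten connection and complex quantum Chern-Simons theory. arXiv:1409.1035.
\bibitem[AGP]{AGP} J. E. Andersen, S. Gukov and D. Pei. The Verlinde formula for Higgs bundles. arXiv:1608.01761.
\bibitem[AK1]{AK1} J. E. Andersen and R. Kashaev. A TQFT from quantum Teichm\"uller theory. \emph{Comm. Math. Phys.} 330 (2014).
\bibitem[AK2]{AK2} J. E. Andersen and R. Kashaev. Complex quantum Chern-Simons. arXiv:1409.1208.
\bibitem[AM]{AM} J. E. Andersen and A. Malus\`a. Asymptotic properties of the Hitchin-Witten connection. arXiv:1805.04868.
\bibitem[AMR]{AMR} J. E. Andersen, A. Malus\`a and G. Rembado. Genus-one complex quantum Chern-Simons theory. arXiv:2012.15630.
\bibitem[AMz]{AMz} J. E. Andersen and S. Marzioni. The genus one complex quantum Chern-Simons representation of the mapping class group. arXiv:1608.06872.
\bibitem[AU]{AU} J. E. Andersen and K. Ueno. Construction of the Witten-Reshetikhin-Turaev TQFT from conformal field theory. \emph{Invent. Math.} 201 (2015).
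\bibitem[ADW]{ADW} S. Axelrod, S. Della Pietra and E. Witten. Geometric quantization of Chern-Simons gauge theory. \emph{J. Differential Geom.} 33 (1991).
\bibitem[Ba]{Ba} J. W. Barrett. Skein spaces and spin structures. \emph{Math. Proc. Cambridge Philos. Soc.} 126 (1999).
\bibitem[BGKRX]{BGKRX} G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes and Y. Xie. Virasoro conformal blocks and modular functor from Liouville CFT. arXiv:2610.03540.
\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan. Spectral curves and the generalised theta divisor. \emph{J. Reine Angew. Math.} 398 (1989).
\bibitem[BD]{BD} A. Beilinson and V. Drinfeld. Quantization of Hitchin's integrable system and Hecke eigensheaves. Manuscript.
\bibitem[BS]{BS} A. Beilinson and V. Schechtman. Determinant bundles and Virasoro algebras. \emph{Comm. Math. Phys.} 118 (1988).
\bibitem[BZF]{BZF} D. Ben-Zvi and E. Frenkel. Geometric realization of the Segal-Sugawara construction. In \emph{Topology, geometry and quantum field theory}, LMS Lecture Note Ser. 308 (2004).
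\bibitem[BH]{BH} I. Biswas and J. Hurtubise. A canonical connection on bundles on Riemann surfaces and Quillen connection on the theta bundle. \emph{Adv. Math.} 389 (2021).
\bibitem[BFK]{BFK} D. Bullock, C. Frohman and J. Kania-Bartoszy\'nska. Understanding the Kauffman bracket skein module. \emph{J. Knot Theory Ramifications} 8 (1999).
\bibitem[CM]{CM} L. Charles and J. March\'e. Multicurves and regular functions on the representation variety of a surface in SU(2). \emph{Comment. Math. Helv.} 87 (2012).
\bibitem[CJ]{CJ} C. C\'ordova and D. L. Jafferis. Toda theory from six dimensions. \emph{J. High Energy Phys.} (2017).
\bibitem[Di]{Di} T. Dimofte. Complex Chern-Simons theory at level $k$ via the 3d-3d correspondence. \emph{Comm. Math. Phys.} 339 (2015).
\bibitem[Fa]{Fa} G. Faltings. Stable $G$-bundles and projective connections. \emph{J. Algebraic Geom.} 2 (1993).
\bibitem[Fe]{Fe} G. Felder. The KZB equations on Riemann surfaces. In \emph{Sym\'etries quantiques (Les Houches, 1995)}, North-Holland (1998).
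\bibitem[GT]{GT} D. Gaiotto and J. Teschner. Quantum analytic Langlands correspondence. arXiv:2402.00494.
\bibitem[GW]{GW} D. Gaiotto and E. Witten. Probing quantization via branes. arXiv:2107.12251.
\bibitem[GKO]{GKO} P. Goddard, A. Kent and D. Olive. Unitary representations of the Virasoro and super-Virasoro algebras. \emph{Comm. Math. Phys.} 103 (1986).
\bibitem[HL]{HL} D. Halpern-Leistner. The equivariant Verlinde formula on the moduli of Higgs bundles, with an appendix by C. Teleman. arXiv:1608.01754.
\bibitem[Hi]{Hi} N. J. Hitchin. Flat connections and geometric quantization. \emph{Comm. Math. Phys.} 131 (1990).
\bibitem[ILT]{ILT} N. Iorgov, O. Lisovyy and J. Teschner. Isomonodromic tau-functions from Liouville conformal blocks. \emph{Comm. Math. Phys.} 336 (2015).
\bibitem[La]{La} Y. Laszlo. Hitchin's and WZW connections are the same. \emph{J. Differential Geom.} 49 (1998).
\bibitem[Ra]{Ra} M. Raynaud. Sections des fibr\'es vectoriels sur une courbe. \emph{Bull. Soc. Math. France} 110 (1982).
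\bibitem[Si]{Si} C. T. Simpson. Moduli of representations of the fundamental group of a smooth projective variety II. \emph{Publ. Math. IH\'ES} 80 (1994).
\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada. Conformal field theory on universal family of stable curves with gauge symmetries. \emph{Adv. Stud. Pure Math.} 19 (1989).
\bibitem[Tu]{Tu} V. G. Turaev. Operator invariants of tangles, and $R$-matrices. \emph{Math. USSR-Izv.} 35 (1990).
\bibitem[Ve]{Ve} H. Verlinde. Conformal field theory, two-dimensional quantum gravity and quantization of Teichm\"uller space. \emph{Nuclear Phys. B} 337 (1990).
\bibitem[Wi]{Wi} E. Witten. Quantization of Chern-Simons gauge theory with complex gauge group. \emph{Comm. Math. Phys.} 137 (1991).
\bibitem[ZT]{ZT} P. G. Zograf and L. A. Takhtadzhyan. On the geometry of moduli spaces of vector bundles over a Riemann surface. \emph{Math. USSR-Izv.} 35 (1990).
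\end{thebibliography}

\end{document}
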